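# The square lattice Ising model with open boundaries: Fisher zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex-temperature zeros of the square lattice Ising model on the $L\times M$ rectangle with open boundary conditions are determined in the thermodynamic limit. We continue Hucht's representation of the partition function, a Vandermonde determinant equivalent to a long-range spin model in a field of strength $L$, to complex couplings. For isotropic couplings we prove that all zeros approach Fisher's two circles, and we obtain their density. For anisotropic couplings the real part of the effective field can change sign. We control the resulting cancellations and prove that the zeros fill areas with an explicit density. In the areas bordering the high-temperature phase they locally form a lattice. This law depends on the shape of the sample: it fails for open parallelograms with diagonal sides.

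## I. Introduction

The two-dimensional Ising model is the standard example for the theory of Yang & Lee [1], which attributes phase transitions to complex zeros of the partition function. Fisher [2] applied this idea to the temperature variable. From Onsager's solution [3] he concluded that, for isotropic coupling $K$, the zeros in $x=\tanh K$ accumulate on the two circles $|x\pm1|=\sqrt2$. Brascamp & Kunz [4] found special boundary conditions (BCs) for which the zeros lie on these circles at every size (see also [5]), and Lu & Wu [6] calculated their density. For anisotropic couplings, van Saarloos & Kurtze [7] and Stephenson & Couzens [8] found areas instead of curves. All these results start from products over two wave numbers.

No such product is known for the rectangle with open BCs, and to our knowledge neither the circles nor the areas have been established for it. The available zero-free regions come from cluster expansions [9], from correlation decay [10], and from a norm bound on the Kac–Ward operator [11], which covers the disc $|x|<\sqrt2-1$. There are also analyticity results near the real axis [12]. The usual argument for independence of the BCs is not available, because the Boltzmann weights are complex. Indeed, spectra of non-Hermitian lattice operators can depend on the BCs [13] and on the sample shape [14].

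Hucht [15] reduced the partition function of the open rectangle to a Vandermonde determinant with two blocks. He factored out its leading term and mapped the remainder onto an effective spin model with Cauchy weights in a field of strength $L$. Related calculations are given in [16,17]. These works concern free energy contributions at real temperature. Here we use the same construction at complex temperature.

We obtain three results. For isotropic couplings, the zero set converges to Fisher's circles and no stray zeros remain. For anisotropic couplings, the zero density converges to the area law suggested by [7,8], for every aspect ratio. This law is false for parallelograms with diagonal sides, so it cannot follow from a general principle of shape independence.

We first rederive the Vandermonde representation in a form that also covers odd $M$, and locate the transfer matrix eigenvalues at complex temperature. Away from the predicted zeros the effective spins are frozen by the field, apart from at most two edge modes. This settles the isotropic case.

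Inside the areas the real part of the field changes sign, and many configurations have comparable weight. We show that their sum converges to a universal holomorphic function, which excludes systematic cancellation. Finally we treat tilted boundaries and discuss the results.

## II. Model and Onsager's function

We consider $L$ columns and $M$ rows of spins with open BCs,

$$Z(\beta)\equiv\sum_{\sigma}\exp\Big(K_1\sum_{\ell<L,\,m}\sigma_{\ell,m}\sigma_{\ell+1,m}+K_2\sum_{\ell,\,m<M}\sigma_{\ell,m}\sigma_{\ell,m+1}\Big),\tag{1}$$

where $K_i=\beta J_i$, $J_i>0$ and $\beta\in\mathbb C$. We write

$$s_i\equiv\sinh2K_i,\quad c_i\equiv\cosh2K_i,\quad x\equiv\tanh K_1,\quad y\equiv\tanh K_2,\quad t\equiv e^{2K_2}.$$

As in [15], $a_\pm\equiv\frac12(a\pm a^{-1})$. The letters $C$ and $\epsilon$ denote positive constants that may change from line to line.

The function $f_{LM}\equiv(LM)^{-1}\log|Z|$ is subharmonic, and $\mathfrak m_{LM}\equiv\nabla^2f_{LM}/2\pi$ gives mass $1/LM$ to each zero. The candidate limits are

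$$f\equiv\log2+\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi\log|D|\,d\theta_1d\theta_2,\qquad D\equiv c_1c_2-s_1\cos\theta_1-s_2\cos\theta_2,\tag{2}$$

$$\mathfrak m\equiv\frac{\nabla^2f}{2\pi}=\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi\sum_{\beta:\,D=0}\delta_\beta\;d\theta_1d\theta_2 .\tag{3}$$

The support of $\mathfrak m$ is the set $\Sigma$ of all $\beta$ for which $D$ vanishes at some real $\theta_1,\theta_2$.

The $f_{LM}$ are locally uniformly bounded above, and $f_{LM}(0)=\log2$. By the compactness theorem for subharmonic functions [18], every sequence of them has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $\tilde f$. Along this subsequence,

$$\limsup f_{LM}=\tilde f\ \text{ a.e.},\qquad \limsup f_{LM}(\beta_{LM})\le\tilde f(\beta_0)\ \text{ if }\beta_{LM}\to\beta_0 .\tag{4}$$

To prove $\mathfrak m_{LM}\to\mathfrak m$ it is therefore enough to show that every such $\tilde f$ equals $f$ almost everywhere.

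For $s_1s_2\ne0$, the equation $D=0$ reads $\cos\theta_1=c(\theta_2)$, with

$$c(\varphi)\equiv t_+x_++t_-x_-\cos\varphi .\tag{5}$$

Hence $\beta\in\Sigma$ if and only if the line segments $[-1,1]$ and $[c(0),c(\pi)]$ meet. Define

$$A\equiv ye^{2K_1},\quad B\equiv ye^{-2K_1},\quad A'\equiv xt,\quad B'\equiv x/t .\tag{6}$$

Then $c(0)=A'_+$ and $c(\pi)=B'_+$, while $c=1$ at $\cos\varphi=A_+$ and $c=-1$ at $\cos\varphi=B_+$. Thus an endpoint of one segment lies on the other exactly when the corresponding number in (6) has modulus one.

We call $\beta$ *regular* if $s_1s_2\neq0$ and none of the four moduli is one. Regular points form an open set of full measure. At a regular point the segments are either disjoint or cross transversally at one interior point. We denote the open set of regular points with a crossing by $X$. On $X$ the ratio $s_2/s_1$ is not real, and $D$ vanishes at a unique $(\theta_1,\theta_2)\in(0,\pi)^2$.

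Finally, let $q$ be the number of $A,B$ with modulus greater than one, and let $q'$ be the corresponding number for $A',B'$. Exchanging the lattice directions exchanges $q$ and $q'$.

## III. Transfer matrix and reflection symmetry

We write a vector $\psi\in\mathbb C^{2M}$ as

$$\psi_{2m-1}=\frac{a_j+b_j}{\sqrt2},\qquad\psi_{2m}=\frac{a_j-b_j}{\sqrt2},\qquad j\equiv m-\frac{M+1}2 .$$

Let $\mathbf H$ map $(a_j,b_j)$ to $(a_j/x,\,xb_j)$. Let $\mathbf V$ multiply $\psi_{2m}\pm\psi_{2m+1}$ by $t^{\mp1}$ for $1\le m<M$, and fix $\psi_1$ and $\psi_{2M}$. Both matrices are symmetric. With $\mathbf T\equiv\mathbf H\mathbf V$,

$$Z^2=(4x)^M(2s_1)^{M(L-1)}\det[\mathbf T^L]_E ,\tag{7}$$

where $[\,\cdot\,]_E$ is the diagonal block belonging to the subspace $E\equiv\{b=0\}$.

Up to sign conventions, (7) is the block transfer matrix formula of [15]. It holds for every $M$ by Kaufman's spinor representation [19]: the open boundary state is the Fock vacuum, and the squared vacuum expectation of a product of exponentials of Majorana bilinears is the corresponding minor of the one-particle matrix [20]. Both sides are analytic in the couplings.

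The reflection $\psi_i\mapsto\psi_{2M+1-i}$ commutes with $\mathbf T$. It splits $E$ into an even part $E_+$ and an odd part $E_-$, with

$$n\equiv\dim E_+=\lceil M/2\rceil .$$

The matrix $\operatorname{diag}((-1)^i)$ conjugates $\mathbf T$ to its inverse transpose. It also maps $E_-$ onto the orthogonal complement of $E_+$ within the even subspace. Jacobi's identity for complementary minors then gives

$$\det[\mathbf T^L]_E=\tau^L\big(\det[\mathbf T^L]_{E_+}\big)^2 .\tag{8}$$

Here $1/\tau$ is the determinant of $\mathbf T$ on the even subspace, so $\tau=t$ for even $M$ and $\tau=x$ for odd $M$.

## IV. Eigenvalues and eigenvectors

The diagonalization follows [15,21]. With $w\equiv e^{i\varphi}$ and $\xi\equiv2\cos\varphi$, define

$$h(w)\equiv t_-x_++t_+x_-\cos\varphi-ix_-\sin\varphi=\frac{x_-}{1-y^2}\,\frac{(1-Aw)(1-Bw)}w .\tag{9}$$

Then $h(w)h(1/w)=c(\varphi)^2-1$. The expression

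$$P(\xi)\equiv\frac{1-y^2}{x_-}\;\frac{w^Mh(1/w)-w^{-M}h(w)}{w-1/w}\tag{10}$$

is a monic polynomial of degree $M$ in $\xi$. We assume that its roots are simple and different from $\pm2$. This is verified in Section VI for regular $\beta$ and large $M$.

To each root we assign $\lambda\equiv c(\varphi)+w^{-M}h(w)$. Then $\lambda_+=c(\varphi)$ and

$$\lambda_-\sin M\varphi=-x_-\sin\varphi,\qquad\lambda_-\cos M\varphi=t_-x_++t_+x_-\cos\varphi .\tag{11}$$

These relations imply

$$\begin{aligned}(\lambda-tx)(1-tx\lambda)&=4tx\lambda\,t_-x_-\sin^2\tfrac\varphi2,\\ (x-t\lambda)(t-x\lambda)&=4tx\lambda\,t_-x_-\cos^2\tfrac\varphi2,\end{aligned}\tag{12}$$

$$\tan\frac{M\varphi}2\,\tan\frac\varphi2=\frac{tx-\lambda}{x-t\lambda}.\tag{13}$$

In particular, $\lambda_-$ and the four factors on the left of (12) are nonzero.

In the interior, the eigenvalue equation $\mathbf V\psi=\lambda\mathbf H^{-1}\psi$ reads

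$$\begin{aligned}(1-tx\lambda)(a_j+a_{j+1})&=(t\lambda/x-1)(b_{j+1}-b_j),\\ (t-x\lambda)(a_j-a_{j+1})&=(t-\lambda/x)(b_j+b_{j+1}).\end{aligned}$$

By (12), it is solved by the even vector

$$a_j=\cos j\varphi,\quad b_j=x\alpha\sin j\varphi,\qquad\alpha\equiv\frac{t-x\lambda}{tx-\lambda}\tan\frac\varphi2=\frac{1-tx\lambda}{t\lambda-x}\cot\frac\varphi2 .\tag{14}$$

If (14) is continued by one site, the boundary equation becomes $\psi_{2M}+\psi_{2M+1}=t(\psi_{2M}-\psi_{2M+1})$, which is (13). We thus have $M$ eigenvectors with distinct eigenvalues. They span the even subspace and are orthogonal for the bilinear form given by $\mathbf H^{-1}$.

Put $G\equiv M\lambda_-^2+x_+\lambda_+-t_+$. Summing the squares in (14) and differentiating (10), we find with (11)

$$\mathcal N\equiv\sum_j\Big(a_j^2+\frac{b_j^2}{x^2}\Big)=\frac{2tx\lambda\,x_-G}{\lambda_-(t\lambda-x)(tx-\lambda)},\qquad P'(\xi)=-\frac{(1-y^2)\,G}{2x_-\lambda_-\sin^2\varphi}.$$

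The factor $G$ cancels in the ratio, and (12) gives

$$\frac{P'}{\mathcal N}=-\frac{2txys_2\,\lambda}{(1-tx\lambda)(t-x\lambda)},\qquad2\cos^2\frac\varphi2\;\frac{P'}{\mathcal N}=ys_1\,\frac{x-t\lambda}{1-tx\lambda}.\tag{15}$$

## V. The Vandermonde determinant and the effective spin model

We label the roots by $\mu$. Up to a power of two, the minor on the right of (8) is the determinant of the $n\times n$ matrix

$$\sum_\mu\frac{\lambda_\mu^L}{\mathcal N_\mu}\cos j\varphi_\mu\,\cos j'\varphi_\mu,\qquad j,j'\ge0 .$$

For odd $M$ the functions $\cos j\varphi$ are polynomials in $\xi$ of degrees $0,\dots,n-1$. For even $M$ this holds after division by $\cos\frac\varphi2$. We change to the power basis and apply the Cauchy–Binet formula. This gives a sum over $n$-element sets $S$ of roots, weighted by the squared Vandermonde determinant of $S$. Inserting (15), we obtain

$$Z^2=\mathcal C\,(2s_1)^{LM}\mathcal W^2,\qquad\mathcal W\equiv\sum_{|S|=n}W(S),\qquad W(S)\equiv\frac{\prod_{\mu\in S}r(\lambda_\mu)\lambda_\mu^L}{\prod_{\mu\in S}\prod_{\nu\notin S}(\xi_\mu-\xi_\nu)},\tag{16}$$

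where

$$r(\lambda)\equiv\frac{x-t\lambda}{1-tx\lambda}\quad(M\text{ even}),\qquad r(\lambda)\equiv\frac\lambda{(1-tx\lambda)(t-x\lambda)}\quad(M\text{ odd}).$$

The prefactor $\mathcal C$ is a monomial in $2,x,y,t,s_1,s_2$ with exponents $O(L+M)$. The sum in (16) is the block Laplace expansion of a Vandermonde determinant of the type found in [15], divided by $\prod_{\mu<\nu}(\xi_\mu-\xi_\nu)$.

Following [15], we factor out one term. Fix a set $S_0$ with $n$ elements, put $\sigma_\mu=1$ on $S_0$ and $\sigma_\mu=-1$ elsewhere, and define

$$p_\mu\equiv\prod_{\nu\ne\mu}(\xi_\mu-\xi_\nu)^{-\sigma_\mu\sigma_\nu},\qquad v_\mu\equiv p_\mu\big(r(\lambda_\mu)\lambda_\mu^L\big)^{-\sigma_\mu}.\tag{17}$$

Cauchy's determinant formula gives

$$\frac{\mathcal W}{W(S_0)}=\sum_F\ \prod_{\mu\in F}v_\mu\ \Big(\det\Big[\frac1{\xi_\mu-\xi_\nu}\Big]_{\mu\in F\cap S_0,\ \nu\in F\setminus S_0}\Big)^2 .\tag{18}$$

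The sum runs over all sets $F$ with $\sum_{\mu\in F}\sigma_\mu=0$, and the summand equals $W(S_0\triangle F)/W(S_0)$. This is Hucht's effective spin model, with $F$ the set of flipped spins. Its weights are now complex.

## VI. The roots at complex temperature

From now on we assume

$$M\to\infty,\qquad L\ge\epsilon M,\qquad\log L=o(M).\tag{19}$$

All estimates are uniform on small closed discs of regular points. We write $M^{O(1)}$ for a quantity whose modulus lies between $M^{-C}$ and $M^C$, and use $e^{O(\cdot)}$ in the same way.

Since $|A|,|B|\ne1$, the function $h(e^{i\varphi})$ has no zero in a strip around the real axis. There we define analytic functions $\gamma(\varphi)$ and $\delta(\varphi)$ by

$$\cosh\gamma=c(\varphi),\qquad e^{\pm i\delta}\sinh\gamma=h(e^{\pm i\varphi}),\qquad\delta(0)=0 .$$

The winding number of $h$ is $q-1$, so $\delta(\varphi)-(q-1)\varphi$ is odd and $2\pi$-periodic. Evaluating (9) at $w=\pm1$ gives

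$$e^{\gamma(0)}=A',\qquad e^{\gamma(\pi)}=(B')^{(-1)^q}.\tag{20}$$

On $[0,\pi]$, the real part of $\gamma$ vanishes only at a crossing $\varphi=\theta_2$. There $\sinh\gamma=\pm i\sin\theta_1$, and

$$\gamma'=\frac{s_2\sin\theta_2}{s_1\sinh\gamma},\qquad\partial_\beta\gamma=\frac{\partial_\beta D}{s_1\sinh\gamma},\tag{21}$$

so that $\operatorname{Re}\gamma'\neq0$. By (20), a regular point therefore belongs to $X$ if and only if $q+q'$ is odd. Integrating (2) over $\theta_1$ gives

$$f=\tfrac12\log|2s_1|+\frac1{2\pi}\int_0^\pi|\operatorname{Re}\gamma|\,d\varphi .\tag{22}$$

**Bulk roots.** Put $N\equiv M+1-q$ and $\Phi(\varphi)\equiv(M\varphi-\delta(\varphi))/N$. The difference $\Phi(\varphi)-\varphi$ is odd, periodic and $O(1/M)$, so $\Phi$ is invertible in a smaller strip. We obtain $M-q$ roots of $P$,

$$\varphi_\mu=\Phi^{-1}(\vartheta_\mu),\qquad\vartheta_\mu\equiv\frac{\pi\mu}N,\qquad\lambda_\mu=e^{(-1)^\mu\gamma(\varphi_\mu)},\qquad1\le\mu<N.\tag{23}$$

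The function $\xi(\vartheta)\equiv2\cos\Phi^{-1}(\vartheta)$ is even and periodic. It is therefore an analytic function of $2\cos\vartheta$ near $[-2,2]$, and as such it differs from the identity by $O(1/M)$. Hence

$$\xi_\mu-\xi_\nu=(2\cos\vartheta_\mu-2\cos\vartheta_\nu)\big(1+O(1/M)\big),\qquad0\le\mu,\nu\le N,\tag{24}$$

where $\xi_0=2$ and $\xi_N=-2$.

**Edge roots.** Suppose $|A|>1$. Since $A\ne B$, Rouché's theorem gives one solution of $h(w)=w^{2M}h(1/w)$ exponentially close to $1/A$. The same holds for $B$. This yields the remaining $q$ roots,

$$(\xi_A,\lambda_A)=(2A_+,1)+O(e^{-\epsilon M}),\qquad(\xi_B,\lambda_B)=(2B_+,-1)+O(e^{-\epsilon M}).\tag{25}$$

By (19), $\lambda_A^L\to1$ and $(-\lambda_B)^L\to1$.

All roots are at distance at least $\epsilon M^{-2}$ from each other and from $\pm2$. This verifies the assumption of Section IV. Together with (12) it also gives $r(\lambda_\mu)=M^{O(1)}$.

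**Products.** We call $S_0$ *balanced* if the partial sums of $\sigma_\mu$ over the bulk roots are bounded independently of $M$. For a bulk root $\mu$, the sequence $\log|\cos\vartheta_\mu-\cos\vartheta_\nu|$ is $O(\log M)$ and monotone on either side of $\nu=\mu$. For an edge root, $\log|\xi_\mu-\xi_\nu|$ has bounded variation in $\nu$. Summation by parts and (24) therefore give

$$p_\mu=M^{O(1)}\quad\text{for all }\mu,\text{ if }S_0\text{ is balanced}.\tag{26}$$

For a bulk root, $P'(\xi_\mu)=M^{O(1)}$. This follows from (24) and the Chebyshev identity

$$\prod_{0<\nu<N,\ \nu\ne\mu}|2\cos\vartheta_\mu-2\cos\vartheta_\nu|=\frac N{2\sin^2\vartheta_\mu}.$$

For an edge root, $P'(\xi_\mu)=e^{O(M)}$. The squared denominator of $W(S_0)$ is $\prod_{\mu\in S_0}p_\mu P'(\xi_\mu)$. For balanced $S_0$ we conclude that

$$W(S_0)=e^{O(M\log M)}\prod_{\mu\in S_0}\lambda_\mu^L .\tag{27}$$

By (18) and (26), every other term satisfies $|W(S)|\le e^{CM\log M}\prod_{\mu\in S}|\lambda_\mu|^L$. Moreover, (23) gives

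$$\sum_\mu\max(0,\log|\lambda_\mu|)=\frac M{2\pi}\int_0^\pi|\operatorname{Re}\gamma|\,d\varphi+O(1).\tag{28}$$

There are at most $2^M$ terms, so (16) and (22) imply

$$\limsup f_{LM}\le f\quad\text{at all regular points}.\tag{29}$$

## VII. Zero-free regions

Let $\beta$ be regular and $\beta\notin X$, and assume $q\le q'$. Then $|\operatorname{Re}\gamma|\ge\epsilon$ on $[0,\pi]$. We call a bulk root dominant if $|\lambda_\mu|>1$. By (20) and (23), the dominant roots are the odd ones if $|A'|<1$ and the even ones if $|A'|>1$. Their number falls short of $n$ by the following amounts.

| $(q,q')$ | $M$ even | $M$ odd |
|---|---|---|
| $(0,0)$ | 0 | 0 |
| $(1,1)$ | 0 or 1 | 1 |
| $(2,2)$ | 1 | 2 |
| $(0,2)$ | 0 | 1 |

We exclude the last entry, $(0,2)$ with odd $M$, until Section X. In all other cases we take for $S_0$ the dominant roots, completed by edge roots.

This set is balanced. Hence $|v_\mu|\le M^Ce^{-\epsilon L}$ for bulk roots and $|v_\mu|\le M^C$ for edge roots. A set $F$ containing $i\ge1$ bulk roots has at most $i+2$ elements, so its summand in (18) is bounded by $(M^Ce^{-\epsilon L})^i$. There are at most $4M^i$ such sets. Their total contribution, summed over $i\ge1$, tends to zero.

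It follows that $\mathcal W/W(S_0)\to1$, unless $q=2$ and $M$ is even. In that case we put the root $\xi_A$ into $S_0$. The exchange of the two edge roots then contributes

$$-\frac{r(\lambda_B)\lambda_B^L}{r(\lambda_A)\lambda_A^L}\ \prod_{\mu=1}^{N-1}\Big(\frac{\xi_B-\xi_\mu}{\xi_A-\xi_\mu}\Big)^{(-1)^\mu}.\tag{30}$$

With $k\equiv s_1s_2$ we have

$$-\frac{r(-1)}{r(1)}=\frac{(1-A)(1+B)}{(1+A)(1-B)}=\frac{1-k}{1+k}\equiv\chi .$$

Here $N$ is odd. For smooth $g$, pairing neighboring terms gives

$$\sum_{0<\mu<N}(-1)^\mu g(\vartheta_\mu)=\tfrac12\big(g(\pi)-g(0)\big)+O(1/N).$$

The square of the product in (30) therefore converges to

$$\frac{(B_++1)(A_+-1)}{(A_++1)(B_+-1)}=\chi^2,$$

and we arrive at

$$\frac{\mathcal W}{W(S_0)}=1\pm(-1)^L\chi^2+o(1).\tag{31}$$

The main term can vanish only if $k=0$ or $k^2=-1$. The first case is not regular. In the second case $(c_1c_2)^2=s_1^2+s_2^2$, so $c_1c_2$ is a focus of the ellipse $\theta\mapsto s_1\cos\theta+s_2\sin\theta$. It then lies in the parallelogram $s_1[-1,1]+s_2[-1,1]$, which means $\beta\in\Sigma$. This is excluded as well.

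Thus $\mathcal W/W(S_0)$ is bounded and bounded away from zero. With (27) and (28) we conclude that, locally uniformly in all cases considered,

$$Z\neq0\ \text{ for large }M,\qquad f_{LM}\to f .\tag{32}$$

## VIII. Resulting zeros for isotropic couplings

Let $K_1=K_2=K$, and let $\mathcal B$ be the number of bonds. Then

$$\mathcal Z(x)\equiv2^{-LM}(\cosh K)^{-\mathcal B}Z$$

is the generating polynomial of the even subgraphs. It is even in $x$, since the lattice is bipartite. We have $A=A'=x(1+x)/(1-x)$ and

$$|x(1+x)|^2-|1-x|^2=(1+|x|^2)\big(|x+1|^2-2\big).$$

The analogous identity holds for $B=B'$. So $|A|=1$ and $|B|=1$ are Fisher's circles, and $q=q'$. Hence (32) applies to all $x$ off the circles, except for $0$, $\pm1$ and $\infty$. We now treat these four points.

Near $x=0$, $\mathcal Z$ is the partition function of a polymer gas of connected even subgraphs with small activity. Near $x=1$ it is, up to a nonzero factor, that of a polymer gas of domain walls with weight $(1-x)/(1+x)$ per bond. The cluster expansion [9] gives zero-free discs around both points, independent of $L$ and $M$. Evenness covers $x=-1$.

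Near infinity we check that Section VII holds uniformly for $|x|\ge R$, with $R$ large. Here $q=2$ and $\delta$ is holomorphic in $1/x$, so (24) is uniform. We have $|A|,|B|\asymp|x|$ and $|1-B/A|\asymp|x|^{-1}$. Rouché's theorem on the circles $|Aw-1|=|x|^{-M}$ and $|Bw-1|=|x|^{-M}$ gives (25) with error $O(|x|^{-M/2})$.

The two edge roots are at distance $4+o(1)$ from each other and at distance of order $|x|$ from the bulk roots. The dominant eigenvalues have modulus of order $|x|$. The bounds on the summands of (18) therefore hold with $M^C$ replaced by $(M|x|)^C$ and $e^{-\epsilon L}$ replaced by $|x|^{-L/2}$. The evaluation of (30) is uniform too.

Consequently $\mathcal W/W(S_0)$ is holomorphic on $R\le|x|\le\infty$. For odd $M$ it tends uniformly to 1. For even $M$, letting $x\to\infty$ in (30) at fixed size shows that its value at infinity is exactly $1+(-1)^L$. This fixes the upper sign in (31).

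Since $k\sim4/x^2$, the main term of (31) has no zero in $|x|\ge R$ for even $L$. For odd $L$ it has only a double zero at infinity. Then $\mathcal W/W(S_0)$ has exactly two zeros in this region, and at least one of them is at infinity. Finite zeros of $\mathcal Z$ occur in pairs $\pm x$, so none remains.

We have excluded zeros from the complement of any neighborhood of the circles. By (32) and (4), applied in the variable $x$, the zero density converges to (3), whose support is both full circles. This proves the first result.

**Theorem 1.** *Let $J_1=J_2$, and let $M\to\infty$ with $L\ge M$ and $\log L=o(M)$. The set of all zeros of $\mathcal Z(x)$ converges in Hausdorff distance to the two circles $|x\pm1|=\sqrt2$. Their counting measure, divided by $LM$, converges weakly to $(2\pi^2)^{-1}$ times the integral over $(\theta_1,\theta_2)\in[0,\pi]^2$ of the counting measure of the four roots of*

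$$(1+x^2)^2=2x(1-x^2)(\cos\theta_1+\cos\theta_2).$$

## IX. The effective spin model at a crossing

Now let $J_1\ne J_2$, $L/M\to\rho\in(0,\infty)$ and $\beta_0\in X$. Exchanging the lattice directions if necessary, we may assume $q\le1$. We put

$$\beta=\beta_0+\zeta/M$$

with bounded $\zeta$, and pass to subsequences where needed.

**The reference set.** Choose an index $m$ with $\vartheta_m=\theta_2+O(1/M)$. We fix its parity such that

$$\kappa\equiv(-1)^m\pi\rho\,\gamma'(\theta_2),\tag{33}$$

evaluated at $\beta_0$, has positive real part. We relabel the bulk roots by $j\equiv\mu-m$. For fixed $j$, equation (23) gives

$$r(\lambda_\mu)\lambda_\mu^L=r_0\exp\big[(-1)^j(z+\kappa j)+o(1)\big],\tag{34}$$

where $r_0$ and $z$ do not depend on $j$. The two limiting values of $r$, for even and odd $j$, have been absorbed into these constants. Both $\log|r_0|$ and $\operatorname{Re}z$ are bounded. Since $\varphi_m$ varies with $\zeta$ only by $O(M^{-2})$, along a subsequence

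$$z\to z_0+(-1)^m\rho\,\zeta\,\partial_\beta\gamma\pmod{2\pi i}.\tag{35}$$

If $q=1$, we split $\mathcal W$ into two sectors, according to whether $S$ contains the edge root. If $q=0$ there is one sector. The map $j\mapsto(-1)^jj$ is a bijection of $\mathbb Z$. Each sector therefore contains exactly one set $S_d$ whose bulk part has the form

$$\{\,j:\ (-1)^jj\ge d\,\}.\tag{36}$$

For $d=0$ this set has $M/2+O(1)$ elements, so $d$ is bounded and may be taken constant.

We use $S_0=S_d$ in (18), restricted to its sector, so that $F$ contains only bulk roots. The set $S_d$ is balanced. As $\operatorname{Re}\gamma$ has a single, simple zero,

$$|\lambda_\mu|^{-\sigma_\mu L}\le Ce^{-\epsilon|j|}\quad\text{for all bulk roots}.\tag{37}$$

**The limit of the weights.** Let $\Delta\equiv\pi\xi'(\vartheta_m)/N$ be the local spacing of the roots. Fix a closed interval $I\subset(0,\pi)$ with $\theta_2$ in its interior. For $\vartheta_\mu\in I$ and any bulk root $\nu$ we write

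$$\xi_\mu-\xi_\nu=\Delta\,(\mu-\nu)\,e^{g(\vartheta_\mu,\vartheta_\nu)} .$$

The function $g$ and its derivatives are uniformly bounded on $I\times[0,\pi]$, and $g(\vartheta_m,\vartheta_m)=0$. By summation by parts, $\sum_\nu\sigma_\nu g(\vartheta,\vartheta_\nu)$ has a bounded derivative in $\vartheta$. The logarithm of the factor from an edge root has the same property. Therefore

$$p_\mu=\Delta\,\big(\Lambda\,\varpi_j\,e^{O(|j|/M)}\big)^{-\sigma_j},\qquad\varpi_j\equiv\big(\tfrac12-j\big)^{-\sigma_j}\prod_{i\ne j}\Big(\frac{j-i}{\frac12-i}\Big)^{\sigma_i}.\tag{38}$$

The product runs over the bulk labels. The constant $\Lambda$ does not depend on $j$, and $\Lambda=M^{O(1)}$ by (26).

As a function of $i$, the quantity $\log|(j-i)/(\frac12-i)|$ is monotone on each of three intervals. It is $O(\log(2+|j|))$ and tends to zero as $|i|\to\infty$. Summation by parts shows that $|\varpi_j|^{\pm1}\le C(1+|j|)^C$. It also shows that $\varpi_j$ converges to a nonzero limit $\varpi_j^\infty$, which depends only on $j$ and $d$.

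The factors $\Lambda$ and $r_0$ cancel in every summand of (18), because $\sum_F\sigma_j=0$. We move the factors $\Delta$ into the Cauchy determinant. The rescaled quantities obey

$$\big|(r_0\Lambda)^{\sigma_j}v_\mu/\Delta\big|\le C(1+|j|)^Ce^{-\epsilon|j|},\qquad\Big|\frac\Delta{\xi_\mu-\xi_\nu}\Big|\le C(1+|j|).\tag{39}$$

For $\vartheta_\mu\in I$ this follows from (37) and (38). Otherwise $|j|\ge\epsilon M$, and it follows from (37) and the polynomial bounds of Section VI.

By Hadamard's inequality, a summand with $|F|=2l$ is at most

$$l^l\prod_{j\in F}C(1+|j|)^Ce^{-\epsilon|j|}.$$

Since $\sum_F|j|\ge l^2$, this bound is summable over all finite $F\subset\mathbb Z$. By dominated convergence, the sector sum divided by $W(S_d)$ converges, locally uniformly in $\zeta$, to

$$\Theta_d(z,\kappa)\equiv\sum_F\Big(\det\Big[\frac1{j-j'}\Big]_{j\in F\cap S_d,\ j'\in F\setminus S_d}\Big)^2\ \prod_{j\in F}\Big(\varpi_j^\infty e^{(-1)^j(z+\kappa j)}\Big)^{-\sigma_j}.\tag{40}$$

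**Absence of cancellation.** The coefficients in (40) do not depend on $\beta_0$. The same bounds show that $\Theta_d$ is holomorphic for $z\in\mathbb C$ and $\operatorname{Re}\kappa>0$. It has period $i\pi$ in $z$, as $|F|$ is even. For nonempty $F$,

$$\sum_{j\in F}\sigma_j(-1)^jj=\sum_{j\in F}\big|(-1)^jj-d+\tfrac12\big|>0 .$$

Hence $\Theta_d(0,\kappa)\to1$ as $\kappa\to+\infty$. The set $\mathcal E$ of all $\kappa$ with $\Theta_d(0,\kappa)=0$ for some $d$ is therefore countable.

We call $\beta_0$ *generic* if $\kappa\notin\mathcal E$ and $\partial_\beta D\ne0$. For fixed $\rho$, almost every point of $X$ is generic. Indeed, by (21), $\kappa$ is a nonzero real multiple of $is_2/s_1$. This meromorphic function is nonconstant for $J_1\ne J_2$, so its argument lies in a given countable set only on a null set. The condition $\partial_\beta D\neq0$ is treated in the Appendix.

For $q=1$ it remains to exclude cancellation between the two sectors. Their reference sets differ by exchanging one bulk root $\mu$ with the edge root. By (18) and (26), the ratio of the two reference terms is $\lambda_\mu^{\pm L}$ times a holomorphic function that is $M^{O(1)}$ on a fixed disc around $\beta_0$. The logarithmic derivative of this function is $O(\log M)$ on a smaller disc. For bounded $\zeta$, the ratio is thus an $M$-dependent constant times $e^{\pm z}(1+o(1))$.

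We divide $\mathcal W$ by the reference term $W(S_d)$ that is larger at $\beta_0$. Along a subsequence,

$$\frac{\mathcal W}{W(S_d)}\to\Theta_d(z,\kappa)+C'e^{\pm z}\Theta_{d'}(z,\kappa),\tag{41}$$

where $C'$ is a finite constant and $d'$ belongs to the other sector. For $q=0$ we have $C'=0$.

The first term in (41) is periodic under $z\mapsto z+i\pi$, and the second is antiperiodic. At a generic point the limit therefore does not vanish identically in $z$, nor, by (35), in $\zeta$. We choose $\zeta$ where it is nonzero. The set $S_d$ agrees with $\{\mu:|\lambda_\mu|>1\}$ up to a bounded number of roots, so (27) and (28) give

$$f_{LM}(\beta_0+\zeta/M)\to f(\beta_0)\tag{42}$$

along the subsequence.

**Local structure.** Let $q=0$, and repeat the construction with $m+2$ in place of $m$. This changes $z$ to $z+2\kappa$. For fixed $d$, the set (36) loses one even label and gains one odd label, so $d$ remains the same. The ratio of the two reference terms converges to one summand of (40), and we find

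$$\Theta_d(z,\kappa)=C''e^{-2z}\,\Theta_d(z+2\kappa,\kappa),\qquad C''\ne0.\tag{43}$$

At a generic point, the argument principle now shows that $\Theta_d$ has exactly one simple zero per cell of the lattice $i\pi\mathbb Z+2\kappa\mathbb Z$. By Hurwitz's theorem, these are the limits of the zeros of $Z$.

## X. Resulting zeros for anisotropic couplings

Let $J_1\ne J_2$ and $L/M\to\rho\in(0,\infty)$, and let $\tilde f$ be a subsequential limit of $f_{LM}$. By (29), $\tilde f\le f$ almost everywhere. By (42) and (4), $\tilde f=f$ almost everywhere on $X$. At the other regular points we can arrange $q\le q'$, and (32) gives $\tilde f=f$, except in the case excluded in Section VII.

To cover this case, let $U$ be a component of the regular set with $(q,q')=(0,2)$. There $f-\tilde f$ is superharmonic and nonnegative, hence either identically zero or strictly positive. Suppose it is positive.

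The set $U$ avoids a neighborhood of $\beta=0$, so its boundary is uncountable. By the Appendix, it has a boundary point $\beta_1$ with $s_1s_2\neq0$ at which exactly one of the four moduli in (6) is one, and at which this level curve is smooth. On the other side of the curve $q+q'$ is odd, so that side belongs to $X$. Upper semicontinuity then gives $\tilde f(\beta_1)\ge f(\beta_1)$.

The function $f$ is differentiable at $\beta_1$. To see this, use the symmetry of (2) to assume that the curve is $|A'|=1$ or $|B'|=1$. Then $\gamma$ is analytic near $\beta_1$, and $\operatorname{Re}\gamma\neq0$ at $\beta_1$ for $0<\varphi<\pi$. Differentiability follows from (22) by dominated convergence.

The mean of $f$ over the disc of radius $R$ around $\beta_1$ is thus $f(\beta_1)+o(R)$. By Hopf's lemma, the mean of $f-\tilde f$ is at least $\epsilon R$. For small $R$ this contradicts the submean inequality for $\tilde f$. Hence $\tilde f=f$ on $U$ as well.

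Together with (32), (43) and the density calculated in the Appendix, this gives the second result.

**Theorem 2.** *Let $J_1\ne J_2$, and let $L,M\to\infty$ with $L/M\to\rho\in(0,\infty)$.*

*(a) We have $f_{LM}\to f$ in $L^1_{\rm loc}(\mathbb C)$ and $\mathfrak m_{LM}\to\mathfrak m$ vaguely. The limit measure is carried by the nonempty open set $X$, where it has the area density*

$$\frac{d\mathfrak m}{d^2\beta}=\frac{|\partial_\beta D|^2}{2\pi^2\,|\operatorname{Im}(\bar s_1s_2)|\,\sin\theta_1\sin\theta_2}.\tag{44}$$

*(b) If $L$ and $M$ are even, every compact set disjoint from $\Sigma$ and from the discrete set $\{s_1s_2=0\}$ is eventually free of zeros.*

*(c) For almost every $\beta_0$ with $(q,q')=(0,1)$, every subsequence has a further subsequence along which the zeros in the variable $M(\beta-\beta_0)$ converge locally to a translate of the lattice*

$$\frac{\pi s_1\sin\theta_1}{\rho\,\partial_\beta D}\,\mathbb Z+\frac{2\pi s_2\sin\theta_2}{\partial_\beta D}\,\mathbb Z .$$

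*For $(q,q')=(1,0)$ the factor 2 moves to the first generator.*

The generators in (c) follow from (21), (33) and (35). The area of their cell agrees with (44).

## XI. Tilted boundaries

We keep $J_1\ne J_2$ and open BCs, but replace the rectangle by the parallelogram with sites

$$(\ell,\ell+j),\qquad1\le\ell\le L,\quad1\le j\le M .\tag{45}$$

In this section $Z$ and $f_{LM}$ refer to (45), and $L/M\to\rho$. We derive an upper bound by an imaginary gauge transformation, as used for one-dimensional operators in [13,22]. Here it will depend on the wave number along the diagonal.

The Pfaffian representation [23] gives, for $s_1s_2\neq0$,

$$Z^2=e^{O(L+M)}(2\cosh K_1\cosh K_2)^{2LM}\det\mathcal A .$$

The matrix $\mathcal A$ is the restriction to (45) of a translation invariant nearest-neighbor operator. Its $4\times4$ symbol has determinant $(1-x^2)(1-y^2)D$. In the variables $\eta=e^{i(\theta_1+\theta_2)}$ and $w=e^{i\theta_2}$, conjugate to $\ell$ and $j$,

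$$D(\eta,w)=c_1c_2-\tfrac12(s_2+s_1/\eta)\,w-\tfrac12(s_2+s_1\eta)/w .$$

For $\beta\in X$, let $\omega(\eta)\in\{-1,0,1\}$ be the winding number of $D(\eta,\cdot)$ along $|w|=1$. It is defined for all but at most four $\eta$ on the unit circle, where we set it to zero.

We first make $\mathcal A$ periodic in $\ell$, which adds at most two matrix entries for each $j$. Next we conjugate with the operator that multiplies the Fourier component $\eta$ at height $j$ by $e^{\pm\varepsilon\omega(\eta)(j-M/2)}$. Here $\varepsilon>0$ is fixed, and the sign is chosen to replace $w$ by $e^{-\varepsilon\omega(\eta)}w$ in the symbol. Finally we make the result periodic in $j$, by a change of bounded norm and rank at most $4L$. We call this matrix $\mathcal A^{\rm per}$.

Under the conjugation, an entry added at height $j$ in the first step becomes a rank-one operator of norm at most $Ce^{2\varepsilon|j-M/2|}$. By Weyl's inequalities, the decreasingly ordered singular values $\varsigma_i$ of the conjugated open matrix satisfy

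$$\varsigma_i\le C_\varepsilon e^{\varepsilon(M-i/2)}\ \ (i\le2M),\qquad\varsigma_i\le C_\varepsilon\ \ (i>2M),\qquad\varsigma_{i+2M+4L}\le\varsigma_i(\mathcal A^{\rm per}).$$

For any fixed $\varepsilon'>0$ this gives

$$\log|\det\mathcal A|\le\varepsilon M^2+O(L+M)+\sum_i\log\max\big(\varsigma_i(\mathcal A^{\rm per}),\varepsilon'\big).$$

After division by $LM$, the last term is a Riemann sum over the symbol. We take the thermodynamic limit and then let $\varepsilon'\to0$, to find

$$\limsup f_{LM}\le\log2+\frac\varepsilon{2\rho}+\frac12\Big\langle\log\big|D(\eta,e^{-\varepsilon\omega(\eta)}w)\big|\Big\rangle .\tag{46}$$

The brackets denote the average over $|\eta|=|w|=1$. Without the conjugation, the same argument gives $\limsup f_{LM}\le f$ whenever $s_1s_2\ne0$.

By Jensen's formula and dominated convergence, the right side of (46) equals

$$f+\frac\varepsilon2\Big(\frac1\rho-\langle\omega^2\rangle\Big)+o(\varepsilon)\qquad(\varepsilon\to0).\tag{47}$$

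The four zeros $(\pm\theta_1,\pm\theta_2)$ of $D$ are nondegenerate. If the four points $\eta=e^{i(\pm\theta_1\pm\theta_2)}$ are distinct, $\omega$ therefore jumps by $\pm1$ at each of them. Moreover $\omega(1)=0$, since $D(1,w)=D(1,1/w)$. It follows that $\langle\omega^2\rangle\to1$ as $(\theta_1,\theta_2)\to(\pi/2,\pi/2)$ through such pairs.

By the Appendix, almost every pair of angles occurs at some $\beta\in X$. For $\rho>1$ we thus have $\limsup f_{LM}<f$ on a nonempty open set.

Suppose that $\mathfrak m_{LM}\to\mathfrak m$ along a subsequence, with a corresponding limit $\tilde f$. Then $\tilde f-f$ is harmonic and nonpositive on $\mathbb C$, hence constant. By (4), $\tilde f(0)\ge\log2=f(0)$, so $\tilde f=f$. This contradicts the strict inequality just found, and proves the third result.

**Theorem 3.** *Let $J_1\ne J_2$, and let $L,M\to\infty$ with $L/M\to\rho\in(1,\infty)$. For the parallelograms (45) with open BCs, no subsequence of the normalized zero counting measures converges to the measure $\mathfrak m$ of the rectangle.*

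## XII. Conclusions

We have determined the limiting distribution of the Fisher zeros of the open rectangle for all coupling ratios. For isotropic couplings every zero approaches Fisher's circles. For anisotropic couplings the zeros fill areas with the density (44), independent of the aspect ratio. The main step was the local limit (40) of the effective spin model, whose coefficients do not depend on the temperature.

Theorem 3 shows that, for anisotropic couplings, the lattice and the open BCs alone do not determine a limiting distribution of zeros. The shape of the sample must be specified too. This is a counterpart of the geometry-dependent skin effect of non-Hermitian lattice models [14].

We have not determined the limiting distribution for tilted samples, nor the rate at which the zeros approach the circles. For anisotropic couplings and an odd side length, stray zeros in the regions with $\{q,q'\}=\{0,2\}$ are not excluded, although Theorem 2 shows that their number in any compact set is $o(LM)$.

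## Appendix: Boundary curves and the area density

Let $J_1\ne J_2$ and write $2\beta=u+iv$. The conditions $|A|=1$ and $|B|=1$ read

$$\cos J_2v=\pm\cosh J_2u\,\tanh J_1u .\tag{A1}$$

The conditions for $A'$ and $B'$ follow by exchanging $J_1$ and $J_2$. We show that any two of these four curves have only countably many common points.

Both signs in (A1) hold only if $u=0$ and $\cos J_2v=0$. Suppose next that (A1) and its exchanged version hold along a common arc. Then $u$ is not constant on this arc, so locally $v=v(u)$. Put

$$k_0\equiv\sinh J_1u\,\sinh J_2u\ge0,\qquad p\equiv\frac{J_1\cosh J_2u}{J_2\cosh J_1u}>0 .$$

Equation (A1) gives $\cosh^2J_1u\,\sin^2J_2v=1-k_0^2$. Differentiating (A1) and its exchanged version, we find

$$(1-k_0^2)\,v'(u)^2=(k_0+p)^2=(k_0+1/p)^2 .$$

Thus $p=1$ on an interval, hence for all $u$, and $J_1=J_2$. This is a contradiction. A real analytic set containing no arc is discrete, which proves the claim.

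Outside a countable set, a nonregular point therefore lies on exactly one of the four curves. The two segments of Section II then meet only at an endpoint of one of them, so $D=0$ forces $(\theta_1,\theta_2)$ onto the boundary of $[0,\pi]^2$. Each of the countably many exceptional $\beta$ accounts only for a null set of angles. Hence, for almost every pair of angles, all zeros of $\beta\mapsto D$ lie in $X$. Such zeros exist, because $D$ is entire of exponential type and grows along both real half-axes.

On $X$ the angles are real analytic functions of $\beta$, with

$$\partial_\beta D\,d\beta+s_1\sin\theta_1\,d\theta_1+s_2\sin\theta_2\,d\theta_2=0 .\tag{A2}$$

If $\partial_\beta D$ vanished on an open subset of $X$, the angles would be locally constant there. Then $D$ would vanish identically in $\beta$, which is impossible since $D=1$ at $\beta=0$. By real analyticity, $\partial_\beta D\ne0$ almost everywhere on $X$.

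Multiple zeros of $D$ are critical points of $\beta\mapsto(\theta_1,\theta_2)$, so by Sard's theorem they do not contribute to (3). Changing variables in (3) with the Jacobian given by (A2) yields (44).
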